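\documentclass[a4paper,12pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vrad}{\operatorname{vrad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Universality of the number of facets of log-concave random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the {\it facet counting problem} for the convex hull of $N$ independent points with a common log-concave distribution in $\bbR^n$, when the dimension is large. We prove that for $N=e^{o(n)}$ the expected number of facets agrees with its Gaussian value up to a factor $e^{o(n)}$, uniformly over all log-concave distributions. No symmetry and no independence of the coordinates is assumed. In particular, this number equals $((4\pi+o(1))\log(N/n))^{n/2}$ if moreover $N/n\to\infty$, and its $n$-th root has the order $\sqrt{\log(N/n)}$ throughout the range $2n\le N\le e^n$. The condition $N=e^{o(n)}$ for universality is optimal, and the comparison extends to {\it $k$-facets}. This sharpens a recent bound by Brazitikos and Pafis (2026). The proof rests on a stability theorem for covariance determinants, which we apply to the conditional distribution of the vertices of a facet given its hyperplane.
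\end{abstract}

\section{Introduction}
\subsection{Motivations}
Let $X_1,\ldots,X_N$ be independent random points in $\bbR^n$ with distribution $\mu$, let $P_N$ be their convex hull and let $f_{n-1}(P_N)$ be its number of facets. The study of this number goes back to R\'enyi and Sulanke \cite{RS63}. When $n$ is fixed and $N\to\infty$, it is very sensitive to $\mu$. Its expectation has the order $N^{(n-1)/(n+1)}$ for the uniform distribution on a ball, $(\log N)^{n-1}$ for a cube, and $(\log N)^{(n-1)/2}$ for the Gaussian distribution (see Chapter 8 of \cite{SW08}).

When $n$ grows with $N$, precise results are available for rotation invariant models. Gaussian polytopes, or equivalently random projections of a regular simplex, were analyzed by Vershik and Sporyshev \cite{VS92} and by Donoho and Tanner \cite{DT09a}. B\"or\"oczky, Lugosi and Reitzner \cite{BLR} obtained the asymptotics of their number of facets when $N/n\to\infty$, and Leroux and Rademacher \cite{LR} treated their $k$-facets when $N$ is proportional to $n$. Bonnet and O'Reilly \cite{BO} dealt with uniform points on the sphere.

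One expects that, in high dimension, the face counts should hardly depend on $\mu$. This {\it universality} phenomenon was documented numerically by Donoho and Tanner \cite{DT09b}. For independent coordinates, universality of the weak neighborliness threshold was established by Bayati, Lelarge and Montanari \cite{BLM15}; see also Oymak and Tropp \cite{OT18}. These theorems decide whether the probability that a given set of points spans a face tends to $0$ or to $1$. Counting facets is a different matter. Already for $N=2n$, a given set of $n$ points spans a facet with exponentially small probability, so the question is one of large deviations.

Outside the rotation invariant case, lower bounds for the number of facets appear in the work of B\'ar\'any and P\'or \cite{BP01} on random $0/1$ polytopes. The closest work to ours is that of Brazitikos and Pafis \cite{BP26}, who consider product measures and log-concave measures. Besides lower bounds, they prove (Theorem 4.6 there) that
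\begin{equation}\label{eq:BP}
\bbE f_{n-1}(P_N)\le C^n N n^{(n-3)/2},\qquad N\ge 2n,
\end{equation}
for every full-dimensional log-concave $\mu$. For the Gaussian distribution, this has the right order only when $N$ is exponential in $n$. Two questions remain, both open to our knowledge. What is the order of $(\bbE f_{n-1}(P_N))^{1/n}$ for a general log-concave measure and a general $N\le e^n$? And is this quantity asymptotically independent of $\mu$?

We answer both questions. We exhibit an explicit function $\psi$, with $\psi(\alpha)\sim\sqrt{4\pi\log\alpha}$ at infinity, such that
\[
\big(\bbE f_{n-1}(P_N)\big)^{1/n}=\psi(N/n)\,\exp\Big[O\Big(\Big(\frac{\log N}{n}\Big)^{\kappa}\Big)\Big],\qquad n+1\le N\le e^n,
\]
for all log-concave $\mu$, with an absolute constant $\kappa>0$. The precise statements are Theorems~\ref{theo:kfacets} and~\ref{theo:facets}.

The method is to condition on the hyperplane of a facet. The vertices of the facet then form a volume-weighted sample from a section of $\mu$, while the other points matter only through the mass of the half-space that they avoid. We show that all relevant sections have the same covariance determinant up to a factor $e^{o(n)}$. This reduces the problem to the surface area of a convex body, which we estimate by applying the same stability property to exponential tilts and to posterior distributions. We rely on the recent progress on the slicing and thin-shell problems \cite{G24,KL25a,KL25b}.

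Section 2 presents the stability theorem and its geometric consequences. Section 3 contains the results on facets. Three regimes for the sample size are examined in Section 4, where we also show that universality fails for exponential $N$. All proofs are given in Section 5, and an appendix gathers some auxiliary facts.

\subsection{Preliminary on log-concave measures}
A log-concave measure means here a probability measure on $\bbR^k$ with a log-concave density. It is {\it isotropic} if it is centered and has identity covariance matrix. Log-concavity is preserved by surjective linear maps, by convolution and by conditioning on a hyperplane. We write $\Ent(X)=-\int f\log f$ for the entropy of a random vector $X$ with density $f$, and $\KL(\nu\|\mu)$ for the relative entropy. The standard Gaussian measure is denoted by $\gamma$. In dimension one, it has density $\varphi$ and distribution function $\Phi$, and we set $I(v)=\varphi(\Phi^{-1}(v))$.

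The letters $c,C,C_1,\ldots$ stand for positive absolute constants, and $c,C$ may change from line to line. The constants implied by $O(\cdot)$ are absolute as well. We will use the following five results.

\begin{theorem}\label{theo:known}
Let $X$ be an isotropic log-concave random vector in $\bbR^k$ with density $f$, and let $G$ be an independent standard Gaussian vector.
\begin{itemize}
\item[{\rm (i)}] {\rm (Klartag and Lehec \cite{KL25a})} $\|f\|_\infty\le C^k$. In particular, $\Ent(X)\ge -Ck$.
\item[{\rm (ii)}] {\rm (Klartag and Lehec \cite{KL25b})} $\Var(|X|^2)\le Ck$.
\item[{\rm (iii)}] {\rm (Guan \cite{G24}; see Appendix \ref{sec:guan})} For $s>0$,
\[
\Ent(\sqrt s X+G)-\Ent(G)\ge ks/2-Cks^2.
\]
\item[{\rm (iv)}] {\rm (Fradelizi, Madiman and Wang \cite{FMW16})} For $|\lambda|\le 1/2$,
\[
\log\bbE\exp\big[\lambda\big(-\log f(X)-\Ent(X)\big)\big]\le k\lambda^2.
\]
This statement does not require isotropy.
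\item[{\rm (v)}] {\rm (Eldan and Klartag \cite{EK08})} For some absolute $c_0\in(0,1/2]$, there is a set of unit vectors $u$, of normalized measure at least $1-C\exp(-k^{c_0})$, for which the density $g_u$ of $\la X,u\ra$ satisfies
\[
|g_u(r)/\varphi(r)-1|\le Ck^{-c_0},\qquad |r|\le k^{c_0}.
\]
\end{itemize}
\end{theorem}

For a convex body $K\subset\bbR^n$, we denote by $|K|$, $S(K)$ and $h_K$ its volume, surface area and support function, and by $\vrad(K)$ the radius of the ball with the same volume. The surface measure on the unit sphere $\bbS^{n-1}$ is written $du$ and has total mass $s_n$. By Stirling's formula,
\begin{equation}\label{eq:stirling}
s_n=n^{O(1)}(2\pi e/n)^{n/2},\qquad s_n\sqrt{n!}=n^{O(1)}(2\pi)^{n/2}.
\end{equation}

\section{Conditional covariances and related convex bodies}

\subsection{Stability of the covariance determinant}
Errors will be measured by the increasing concave function
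\[
\omega(t)=t+n^{3/4}t^{1/4},\qquad t\ge 0.
\]
Note that $\omega(t)=o(n)$ when $t=o(n)$.

\begin{theorem}\label{theo:stab}
For any two log-concave measures $\mu$ and $\nu$ on $\bbR^n$,
\[
\big|\log\det\Cov(\nu)-\log\det\Cov(\mu)\big|\le C\,\omega\big(\KL(\nu\|\mu)\big).
\]
\end{theorem}

In the rest of this section, we work under the following assumption.
\begin{center}
({\bf A})\ \ The dimension $n$ exceeds a suitable absolute constant, and $\mu$ is isotropic\\ and is the convolution of a compactly supported log-concave measure\\ with a non-degenerate Gaussian measure.
\end{center}
It guarantees that $\mu$ has a smooth positive density $f$, and it will be removed from the final results by approximation.

Let $X$ have distribution $\mu$. For $u\in\bbS^{n-1}$ and $v\in(0,1)$, define $r(u,v)$ by
\[
\bbP[\la X,u\ra>r(u,v)]=v,
\]
and let $g(u,v)=g_u(r(u,v))$ be the marginal density at this quantile. We denote by $\mu_{u,v}$ the conditional distribution of $X$ given $\la X,u\ra=r(u,v)$, viewed as a measure on $u^\perp$. Its density is $y\mapsto f(y+r(u,v)u)/g(u,v)$.

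\begin{proposition}\label{prop:section}
Under Assumption {\rm({\bf A})}, for all $u\in\bbS^{n-1}$ and $0<v\le 1/2$,
\[
|\log\det\Cov(\mu_{u,v})|\le C\,\omega(\log(n/v)).
\]
\end{proposition}

It is important that this holds in {\it every} direction. An exponentially small set of exceptional directions could carry most of the facets.

\subsection{Level sets of the Cram\'er transform}
Let $\Lambda(\theta)=\log\bbE e^{\la\theta,X\ra}$, let $\Lambda^*$ be its Legendre transform, and let
\[
B_t=\{x\in\bbR^n;\ \Lambda^*(x)\le t\}.
\]
For the Gaussian measure, $B_t$ is the ball of radius $\sqrt{2t}$.

\begin{proposition}\label{prop:cramer}
Under Assumption {\rm({\bf A})}, for $1\le t\le 4n$,
\[
\Big|\log\frac{\vrad(B_t)}{\sqrt{2t}}\Big|\le C\Big(\frac tn\Big)^{1/8}.
\]
\end{proposition}

With a constant on the right-hand side, this follows from the volume estimates for centroid bodies of Paouris \cite{P06} and of Klartag and Milman \cite{KM12}, combined with Theorem~\ref{theo:known}~(i). As in \cite{KM12}, we exploit the fact that the Jacobian of $\nabla\Lambda$ is a covariance determinant.

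\subsection{Cap bodies}
\begin{definition}
For $v\in(0,1)$, the cap body of $\mu$ at level $v$ is
\[
Z_v=\Big\{\int x\,\chi(x)\,\mu(dx);\ 0\le\chi\le1,\ \int\chi\,d\mu=v\Big\}.
\]
\end{definition}
This is a section of the lift zonoid of Koshevoy and Mosler \cite{KM98}. For the Gaussian measure, it is the ball of radius $I(v)$. We fix $\kappa=c_0/4\le 1/8$ and set
\[
\delta(v)=\Big(\frac{\log(n/v)}{n}\Big)^{\kappa}.
\]

\begin{proposition}\label{prop:cap}
Under Assumption {\rm({\bf A})},
\begin{equation}\label{eq:dupin}
S(Z_v)=\int_{\bbS^{n-1}}g(u,v)^{n-1}\det\Cov(\mu_{u,v})\,du.
\end{equation}
Furthermore, for $e^{-4n}\le v\le1/2$,
\begin{equation}\label{eq:area}
S(Z_v)=s_n\,I(v)^{n-1}\,e^{O(n\delta(v))}.
\end{equation}
\end{proposition}
Equation \eqref{eq:dupin} is a version of Dupin's classical theorem on the curvature of the surface of buoyancy.

\section{Expected number of facets of log-concave random polytopes}

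Let $N\ge n+1$. The points $X_1,\ldots,X_N$ are almost surely in general position.

\begin{definition}
For $0\le k\le N-n$, a $k$-facet is an open half-space that contains exactly $k$ of the points and has $n$ of them on its boundary. The expected number of $k$-facets is denoted by $e_k(\mu,N)$.
\end{definition}
Thus $e_0(\mu,N)=\bbE f_{n-1}(P_N)$. All these numbers are invariant under invertible affine maps.

For a probability measure $\nu$ on a space of dimension $n-1$, let $\Delta(\nu)$ be $(n-1)!$ times the expected volume of the simplex spanned by $n$ independent points with distribution $\nu$. The next formula is classical.

\begin{proposition}\label{prop:BP}
For any log-concave measure $\mu$ on $\bbR^n$,
\begin{equation}\label{eq:ek}
e_k(\mu,N)=\binom Nn\int_0^1\binom{N-n}{k}v^k(1-v)^{N-n-k}\,W_\mu(v)\,dv,
\end{equation}
where
\[
W_\mu(v)=W_\mu(1-v)=\int_{\bbS^{n-1}}g(u,v)^{n-1}\Delta(\mu_{u,v})\,du.
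\]
\end{proposition}

In words, $W_\mu/2$ is the density of the mass cut off by a randomly oriented hyperplane through $n$ sample points. On the exponential scale, this density does not depend on $\mu$.

\begin{theorem}\label{theo:W}
Under Assumption {\rm({\bf A})}, for $e^{-4n}\le v\le 1/2$,
\[
W_\mu(v)=(2\pi)^{n/2}\,I(v)^{n-1}\,e^{O(n\delta(v))}.
\]
\end{theorem}

We come to the main result, in which no regularity is assumed.

\begin{theorem}\label{theo:kfacets}
There are absolute constants $C,\kappa>0$ such that, for every $n\ge2$, every log-concave measure $\mu$ on $\bbR^n$, and all $n+1\le N\le e^n$ and $0\le k\le N-n$,
\[
\Big|\frac1n\log\frac{e_k(\mu,N)}{e_k(\gamma,N)}\Big|\le C\Big(\frac{\log N}{n}\Big)^{\kappa}.
\]
\end{theorem}

For $k=0$, we express the answer through the function
\[
\psi(\alpha)=\frac{\alpha^\alpha}{(\alpha-1)^{\alpha-1}}\ \max_{r\in\bbR}\ e^{-r^2/2}\,\Phi(r)^{\alpha-1},\qquad\alpha>1.
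\]

\begin{theorem}\label{theo:facets}
For every $n\ge2$, every log-concave measure $\mu$ on $\bbR^n$ and all $n+1\le N\le e^n$,
\begin{equation}\label{eq:main}
\Big|\frac1n\log\bbE f_{n-1}(P_N)-\log\psi(N/n)\Big|\le C\Big(\frac{\log N}{n}\Big)^{\kappa}.
\end{equation}
Moreover $\psi(\alpha)\sim\sqrt{4\pi\log\alpha}$ as $\alpha\to\infty$, and for $2n\le N\le e^n$,
\begin{equation}\label{eq:order}
\big(c\log(N/n)\big)^{n/2}\le\bbE f_{n-1}(P_N)\le\big(C\log(N/n)\big)^{n/2}.
\end{equation}
\end{theorem}

\begin{remark}{\rm
The upper bound in \eqref{eq:order} replaces the factor $n^{n/2}$ of \eqref{eq:BP} by $(\log(N/n))^{n/2}$, and the lower bound shows that this is the right order for each $\mu$. Our results concern expectations, and only faces of the highest dimension. We do not prove concentration of $f_{n-1}(P_N)$, nor universality of the whole $f$-vector. The exponent $\kappa$ has not been optimized.}
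\end{remark}

\section{Examples}
In this section $n\to\infty$, and both $N$ and $\mu$ depend on $n$.

\subsection{Proportional sample size}
If $N/n\to\alpha\in(1,\infty)$, then Theorem \ref{theo:facets} gives
\[
\big(\bbE f_{n-1}(P_N)\big)^{1/n}\longrightarrow\psi(\alpha).
\]
For instance, $2n$ uniform points in an arbitrary convex body of $\bbR^n$ span on average $(\psi(2)+o(1))^n$ facets, with $\psi(2)\approx2.44$.

\subsection{Subexponential sample size}
If $N/n\to\infty$ and $\log N=o(n)$, then
\[
\bbE f_{n-1}(P_N)=\big((4\pi+o(1))\log(N/n)\big)^{n/2}.
\]
This is the Gaussian behavior found in \cite{BLR}. It is therefore shared by the ball, the cube, the simplex and products of exponential distributions, although these models behave very differently in fixed dimension.\subsection{Exponential sample size}
Let $N=\lfloor e^{\tau n}\rfloor$ with $0<\tau\le1$. By \eqref{eq:order}, the order of magnitude is still the same for all log-concave measures. The constant is not, however small $\tau$ may be.

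\begin{proposition}\label{prop:ball}
Let $\mu$ be the uniform distribution on the unit ball and $N=\lfloor e^{\tau n}\rfloor$. Then
\[
\liminf_{n\to\infty}\Big(\frac{e_0(\mu,N)}{e_0(\gamma,N)}\Big)^{2/n}\ge\frac{e^{2\tau}-1}{2\tau}>1.
\]
\end{proposition}
The analogous computation for the sphere can be found in \cite{BO}.

\section{Proofs}
We use two standard variational inequalities. For probability measures $\nu,\mu$, a random vector $Y$ and a function $F$,
\begin{equation}\label{eq:DV}
\int F\,d\nu\le\KL(\nu\|\mu)+\log\int e^F\,d\mu,\qquad
\log\int e^{-F(y)}dy\ge\Ent(Y)-\bbE F(Y).
\end{equation}
Taking $F$ linear in the first one shows that
\begin{equation}\label{eq:bary}
\Lambda^*\Big(\int x\,\nu(dx)\Big)\le\KL(\nu\|\mu).
\end{equation}

\subsection{Proof of Theorem \ref{theo:stab} and Proposition \ref{prop:section}}
We first observe that the entropy is stable near a log-concave measure.

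\begin{lemma}\label{lem:ent}
Let $Y$ and $Y'$ be log-concave random vectors in $\bbR^k$, with distributions $\rho$ and $\rho'$. If $\KL(\rho'\|\rho)\le t$, then $|\Ent(Y')-\Ent(Y)|\le2\sqrt{kt}+5t$.
\end{lemma}

\paragraph{Proof of Lemma \ref{lem:ent}:}
We may assume $t>0$. Let $f$ be the density of $Y$. By \eqref{eq:DV} and Theorem \ref{theo:known}~(iv), for $0<\lambda\le1/2$,
\[
\big|-\bbE\log f(Y')-\Ent(Y)\big|\le t/\lambda+k\lambda.
\]
For $\lambda=\min(1/2,\sqrt{t/k})$, this is at most $2\sqrt{kt}+4t$. It remains to use the identity $\Ent(Y')=-\bbE\log f(Y')-\KL(\rho'\|\rho)$.
\qed

\paragraph{Proof of Theorem \ref{theo:stab}:}
By affine invariance, we may assume that $\mu$ is isotropic, and also that $t=\KL(\nu\|\mu)\in(0,\infty)$. Let $X$ and $X'$ have distributions $\mu$ and $\nu$, and let $\lambda_1\le\cdots\le\lambda_n$ be the eigenvalues of $\Cov(\nu)$.

{\it The bulk of the spectrum.} Fix an integer $k$ with $t\le k\le n$, and put $s=(t/k)^{1/4}$. Let $L:\bbR^n\to\bbR^k$ be linear and let $G$ be an independent standard Gaussian vector in $\bbR^k$. Relative entropy does not increase under Markov kernels, so Lemma \ref{lem:ent} gives
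\begin{equation}\label{eq:channel}
\big|\Ent(\sqrt s\,LX'+G)-\Ent(\sqrt s\,LX+G)\big|\le7\sqrt{kt}=7ks^2.
\end{equation}
Since Gaussian vectors maximize entropy for a given covariance, every square integrable $Y$ independent of $G$ satisfies
\begin{equation}\label{eq:capacity}
\Ent(\sqrt s\,Y+G)-\Ent(G)\le\frac s2\tr\Cov(Y).
\end{equation}
Take first for $L$ the orthogonal projection onto the span of the eigenvectors of $\lambda_1,\ldots,\lambda_k$. We apply Theorem \ref{theo:known}~(iii) to the isotropic vector $LX$, and \eqref{eq:capacity} to $LX'$. Together with \eqref{eq:channel}, this yields
\[
\frac{ks}2-Cks^2\le\frac s2\,k\lambda_k+7ks^2,
\]
that is, $\lambda_k\ge1-C_1s$ for an absolute constant $C_1\ge1$.

Take next for $L$ the projection onto the span of the eigenvectors of the $k$ largest eigenvalues, composed with $\Cov(\nu)^{-1/2}$. Now $LX'$ is isotropic and log-concave, while $\tr\Cov(LX)\le k/\lambda_{n+1-k}$. Exchanging the roles of $X$ and $X'$, we get $1/\lambda_{n+1-k}\ge1-C_1s$. With $C_2=(2C_1)^4$, it follows that for $C_2t\le k\le n$,
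\begin{equation}\label{eq:bulk}
\log\lambda_k\ge-2C_1(t/k)^{1/4},\qquad\log\lambda_{n+1-k}\le2C_1(t/k)^{1/4}.
\end{equation}

{\it The edges of the spectrum.} Let $m$ be the number of integers $k\in\{1,\ldots,n\}$ with $k<C_2t$, and suppose $m\ge1$. By Theorem \ref{theo:known}~(i) and the Gaussian upper bound, any log-concave vector $Y$ in $\bbR^m$ satisfies
\[
\Ent(Y)=\tfrac12\log\det\Cov(Y)+O(m).
\]
Let $L$ be the projection onto the span of any $m$ of the eigenvectors, with index set $J$. Lemma~\ref{lem:ent} applied to $LX$ and $LX'$ gives
\begin{equation}\label{eq:edge}
\Big|\sum_{j\in J}\log\lambda_j\Big|\le C(m+\sqrt{mt}+t)\le Ct.
\end{equation}

To bound $\sum_j\log\lambda_j$ from below, we use \eqref{eq:edge} for the $m$ smallest eigenvalues and the first inequality of \eqref{eq:bulk} for the others. To bound it from above, we use \eqref{eq:edge} for the $m$ largest eigenvalues and the second inequality of \eqref{eq:bulk} for the others. As $\sum_{k\le n}k^{-1/4}\le\frac43n^{3/4}$, the theorem follows.
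\qed

\paragraph{Proof of Proposition \ref{prop:section}:}
We claim that
\begin{equation}\label{eq:inner}
f(x)\ge e^{-10n}\|f\|_\infty\qquad\text{for }|x|\le1/4.
\end{equation}
If $f$ is maximal at $x_0$, then $\sqrt{f(x)\|f\|_\infty}\le f((x+x_0)/2)$. Hence the complement of the convex set $K=\{f\ge e^{-10n}\|f\|_\infty\}$ has mass at most $2^ne^{-5n}<e^{-4}$. On the other hand, by Appendix \ref{sec:oned}, any half-space containing a point of norm at most $1/4$ has mass at least $1/e-1/4>e^{-4}$. No such point can be separated from $K$, which proves \eqref{eq:inner}.

Write $r=r(u,v)$ and $\varepsilon=1/n$. For $y\in u^\perp$ and $|z|\le1/4$, log-concavity and \eqref{eq:inner} imply
\[
f\big((1-\varepsilon)(y+ru)+\varepsilon zu\big)\ge f(y+ru)^{1-\varepsilon}\big(e^{-10n}\|f\|_\infty\big)^\varepsilon\ge e^{-10}f(y+ru).
\]
Let $\pi$ be the density of the projection of $\mu$ on $u^\perp$, which is isotropic and log-concave. Integrating over $z$, we obtain
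\[
\pi((1-\varepsilon)y)\ge\frac{e^{-10}}{2n}f(y+ru).
\]
Therefore, if $Y$ has distribution $\mu_{u,v}$, the density of $(1-\varepsilon)Y$ is at most $Cn\,\pi/g(u,v)$. Since $g(u,v)\ge cv$ by Appendix \ref{sec:oned}, its relative entropy with respect to $\pi$ is at most $\log(Cn/v)$. We conclude by Theorem \ref{theo:stab} in dimension $n-1$, noting that the dilation by $1-\varepsilon$ changes the logarithm of the determinant by $O(1)$.
\qed

\subsection{Proof of Proposition \ref{prop:cramer}}
Let $\mu_\theta(dx)=e^{\la\theta,x\ra-\Lambda(\theta)}\mu(dx)$. This measure is log-concave, with mean $x=\nabla\Lambda(\theta)$, covariance $\nabla^2\Lambda(\theta)$ and $\KL(\mu_\theta\|\mu)=\Lambda^*(x)$. Legendre duality and Theorem \ref{theo:stab} thus give
\begin{equation}\label{eq:jac}
\Lambda(\theta)+\Lambda^*(x)=\la\theta,x\ra,\qquad|\log\det\nabla^2\Lambda(\theta)|\le C\,\omega(\Lambda^*(x)).
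\end{equation}
Under ({\bf A}), the eigenvalues of $\nabla^2\Lambda$ lie in a compact subset of $(0,\infty)$ that depends on $\mu$. So $\nabla\Lambda$ is a diffeomorphism of $\bbR^n$, with inverse $\nabla\Lambda^*$, and both $\Lambda$ and $\Lambda^*$ grow quadratically. This justifies the differentiations and integrations by parts below. Both functions are non-negative, vanish at $0$ and have identity Hessian there.

For $\beta>0$, define $p(\beta)$ and $q(\beta)$ by
\[
\int e^{-\beta\Lambda^*(x)}dx=\Big(\frac{2\pi}\beta\Big)^{n/2}e^{p(\beta)},\qquad
\int e^{-\beta\Lambda(\theta)}d\theta=\Big(\frac{2\pi}\beta\Big)^{n/2}e^{q(\beta)}.
\]
By Laplace's method, $p(\beta)$ and $q(\beta)$ tend to $0$ as $\beta\to\infty$.

\begin{lemma}\label{lem:laplace}
For all $\beta>0$, we have $|p(\beta)|\le C\,\omega(n/\beta)$.
\end{lemma}

\paragraph{Proof of Lemma \ref{lem:laplace}:}
{\it Lower bound.} We use the posterior measures of Eldan's stochastic localization \cite{E13}. Put $s=1/\beta$ and $Y=sX+\sqrt s\,G$, with $G$ an independent standard Gaussian vector. The conditional distribution $\nu_y$ of $X$ given $Y=y$ has a density proportional to $e^{\la y,x\ra-s|x|^2/2}f(x)$, so it is log-concave. Its mean $b(y)$ is the gradient of a strictly convex function, and the Jacobian matrix of $b$ is $\Cov(\nu_y)$. The mutual information between $X$ and $Y$ is
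\[
\bbE\KL(\nu_Y\|\mu)=\Ent(\sqrt s\,X+G)-\Ent(G)\le ns/2,
\]
by \eqref{eq:capacity}. Hence \eqref{eq:bary} gives $\bbE\Lambda^*(b(Y))\le ns/2$. By Theorem \ref{theo:stab} and Jensen's inequality,
\[
\Ent(b(Y))=\Ent(Y)+\bbE\log\det\Cov(\nu_Y)\ge\frac n2\log(2\pi es)-C\omega(ns/2).
\]
The second inequality of \eqref{eq:DV}, applied to $b(Y)$ and $\beta\Lambda^*$, now yields $p(\beta)\ge-C\omega(n/\beta)$.

{\it Upper bound.} Let $x$ be a random vector with density proportional to $e^{-\beta\Lambda^*}$, and set $\theta=\nabla\Lambda^*(x)$. An integration by parts shows that $\beta\,\bbE\la\theta,x\ra=n$, so
\begin{equation}\label{eq:virial}
\bbE\Lambda(\theta)+\bbE\Lambda^*(x)=n/\beta.
\end{equation}
In particular, $\bbE\Lambda^*(x)\le n/\beta$. By \eqref{eq:jac} and Jensen's inequality,
\[
|\Ent(\theta)-\Ent(x)|\le E(\beta):=C_3\,\omega(n/\beta).
\]
We also have
\[
\Ent(x)=\frac n2\log\frac{2\pi}\beta+p(\beta)+\beta\,\bbE\Lambda^*(x),\qquad
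p'(\beta)=\frac n{2\beta}-\bbE\Lambda^*(x).
\]
Apply the second inequality of \eqref{eq:DV} to $\theta$ and $\beta\Lambda$, and use \eqref{eq:virial}. This gives
\begin{equation}\label{eq:ode1}
q\ge p+2\beta\,\bbE\Lambda^*(x)-n-E=p-2\beta p'-E.
\end{equation}

Now start instead from a vector $\theta$ with density proportional to $e^{-\beta\Lambda}$, and set $x=\nabla\Lambda(\theta)$. Equation \eqref{eq:virial} holds again, and the same computation gives
\begin{equation}\label{eq:ode2}
p\ge q-2\beta q'-E.
\end{equation}
Adding \eqref{eq:ode1} and \eqref{eq:ode2}, we find $-(p+q)'\le E/\beta$. Since $E(\beta)=C_3n(\beta^{-1}+\beta^{-1/4})$, integration from $\beta$ to $\infty$ yields $p+q\le4E$. We insert this into \eqref{eq:ode1}:
\[
-\Big(\frac p\beta\Big)'=\frac{2p-2\beta p'}{2\beta^2}\le\frac{p+q+E}{2\beta^2}\le\frac{5E}{2\beta^2}.
\]
As $E$ is decreasing, a second integration from $\beta$ to $\infty$ gives $p(\beta)\le\frac52E(\beta)$.
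\qed

\paragraph{Proof of Proposition \ref{prop:cramer}:}
Let $A(\beta)=\int e^{-\beta\Lambda^*}$ and take $\beta=n/(2t)$. For $1\le t\le4n$, we have $n^{3/4}\le\omega(t)\le Cn(t/n)^{1/4}$. By Lemma \ref{lem:laplace},
\[
|B_t|\le e^{\beta t}A(\beta)\le(4\pi et/n)^{n/2}e^{C\omega(t)}.
\]
In view of \eqref{eq:stirling}, this is the upper bound.

For the lower bound, let $\eta=C_4(t/n)^{1/8}$ and suppose first that $\eta\le1/2$. Using Lemma~\ref{lem:laplace} and the inequalities $-\log(1-\eta)\le\eta+\eta^2$ and $\log(1+\eta)\ge\eta-\eta^2$, we get
\begin{align*}
\int_{\{\Lambda^*>(1+2\eta)t\}}e^{-\beta\Lambda^*}&\le e^{-\eta(1+2\eta)n/2}A((1-\eta)\beta)\le A(\beta)\,e^{-n\eta^2/2+C\omega(t)},\\
\int_{\{\Lambda^*<(1-2\eta)t\}}e^{-\beta\Lambda^*}&\le e^{\eta(1-2\eta)n/2}A((1+\eta)\beta)\le A(\beta)\,e^{-n\eta^2/2+C\omega(t)}.
\end{align*}
If $C_4$ is large enough, each of these is at most $A(\beta)/4$. The remaining region carries half of the integral, so
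\[
|B_{(1+2\eta)t}|\ge\tfrac12A(\beta)e^{(1-2\eta)n/2}\ge(4\pi et/n)^{n/2}e^{-C\eta n}.
\]
Since $\Lambda^*$ is convex and vanishes at $0$, we have $B_{(1+2\eta)t}\subset(1+2\eta)B_t$, and the lower bound follows. If $\eta>1/2$, then $t>t_0=(2C_4)^{-8}n$, and $t_0\ge1$ for large $n$. In that case $\vrad(B_t)\ge\vrad(B_{t_0})\ge c\sqrt n$, which is enough.
\qed

\subsection{Proof of Propositions \ref{prop:cap} and \ref{prop:BP}}
The support function of $Z_v$ is
\begin{equation}\label{eq:support}
h_{Z_v}(u)=\bbE\big[\la X,u\ra1_{\{\la X,u\ra>r(u,v)\}}\big]=\min_{r\in\bbR}\big\{vr+\bbE(\la X,u\ra-r)^+\big\}.
\end{equation}
We need the following comparison. Inclusions of the first kind are due to Brazitikos and Chasapis \cite{BC24}; we give a short proof for completeness.

\begin{lemma}\label{lem:incl}
If $v=e^{-t}$ with $t>1$, then $B_{t-1-\log t}\subset v^{-1}Z_v\subset B_t$.
\end{lemma}

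\paragraph{Proof of Lemma \ref{lem:incl}:}
The second inclusion follows from \eqref{eq:bary} with $\nu=\chi\mu/v$.

For the first one, fix $u$ and put $r=r(u,v)$ and $\ell=g(u,v)/v$. The tail function of $\la X,u\ra$ is log-concave, so $\bbP[\la X,u\ra>y]\le e^{-t-\ell(y-r)}$ for all $y$. Hence $\la X,u\ra$ is stochastically smaller than $r+(\xi-t)/\ell$, where $\xi$ is a standard exponential variable. With $s=(1-1/t)\ell$, this gives $\Lambda(su)\le sr-(t-1)+\log t$. For $x\in B_{t-1-\log t}$, we deduce
\[
s\la x,u\ra\le\Lambda^*(x)+\Lambda(su)\le sr.
\]
Finally, $r\le h_{Z_v}(u)/v$ by \eqref{eq:support}.
\qed

\paragraph{Proof of Proposition \ref{prop:cap}:}
Let $F(u,r)$ be the function minimized in \eqref{eq:support}. It is smooth for $u\ne0$. At $|u|=1$ and $r=r(u,v)$, writing $g=g(u,v)$,
\[
\partial^2_{uu}F=g\,\bbE[XX^{\top}\mid\la X,u\ra=r],\quad
\partial^2_{ur}F=-g\,\bbE[X\mid\la X,u\ra=r],\quad\partial^2_{rr}F=g.
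\]
The Hessian of $h_{Z_v}$ is the corresponding Schur complement, whose restriction to $u^\perp$ is $g\Cov(\mu_{u,v})$. The determinant of this restriction is the density of the surface area measure of $Z_v$. This proves \eqref{eq:dupin}.

To prove \eqref{eq:area}, we write $v=e^{-t}$ and distinguish two cases.

{\it Case $n^{c_0/2}\le t\le4n$.} Let $K=v^{-1}Z_v$. Here $(\log t)/t=O(n^{-\kappa})$, and the usual Gaussian tail estimates give $I(v)/v=\sqrt{2t}\,(1+O((\log t)/t))$. By Lemma \ref{lem:incl} and Proposition \ref{prop:cramer},
\[
\vrad(K)=\frac{I(v)}v\,e^{O(\delta(v))}.
\]
The isoperimetric inequality gives $S(K)\ge s_n\vrad(K)^{n-1}$. By Appendix \ref{sec:oned}, we have $h_K\ge1/4$ on the sphere, so $S(K)\le4n|K|=4s_n\vrad(K)^n$. Since $\vrad(K)=n^{O(1)}$, the two bounds imply \eqref{eq:area}.

{\it Case $\log2\le t\le n^{c_0/2}$.} Put $\varepsilon=n^{-c_0}$ and let $\mathcal U$ be the set of directions given by Theorem \ref{theo:known}~(v). Every marginal $Y=\la X,u\ra$ has exponential tails (Appendix \ref{sec:oned}). Thus $|r(u,v)|\le Ct\le n^{c_0}$ and
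\[
\bbE\big[(1+|Y|)1_{\{|Y|>n^{c_0}\}}\big]=O(\varepsilon v),
\]
and the same holds for a standard Gaussian variable. Recall also that $I(v)\ge cv$.

For $u\in\mathcal U$, it follows that $1-\Phi(r(u,v))=v(1+O(\varepsilon))$. Since $|wI'(w)|\le CI(w)$ for $w\le3/4$, we obtain $g(u,v)=I(v)(1+O(\varepsilon))$. We restrict the integral in \eqref{eq:dupin} to $\mathcal U$ and apply Proposition \ref{prop:section}. This gives the lower bound in \eqref{eq:area}.

For the upper bound, we choose $r=\Phi^{-1}(1-v)\ge0$ in \eqref{eq:support}, which is the minimizer in the Gaussian case. This shows that $h_{Z_v}(u)\le(1+C\varepsilon)I(v)$ for $u\in\mathcal U$. For the other directions, whose normalized measure is $O(\varepsilon v)$, we use $h_{Z_v}(u)\le1$. Alexandrov's inequality between surface area and mean width then yields
\[
\Big(\frac{S(Z_v)}{s_n}\Big)^{1/(n-1)}\le\frac1{s_n}\int_{\bbS^{n-1}}h_{Z_v}(u)\,du\le(1+C\varepsilon)I(v).
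\]
As $\varepsilon\le\delta(v)$, the proof is complete.
\qed

\paragraph{Proof of Proposition \ref{prop:BP}:}
Choose $n$ of the points and one side of their hyperplane. If this side has mass $v$, then the number of other points that it contains is conditionally binomial with parameters $N-n$ and $v$. By the Blaschke--Petkantschin formula (Theorem 7.2.7 in \cite{SW08}), the image of $\mu^{\otimes n}$ in the coordinates $(u,r)$ of the hyperplane, counted with both orientations, is
\[
g_u(r)^n\,\Delta(\mu_{u,v})\,dr\,du,\qquad v=\bbP[\la X,u\ra>r].
\]
The change of variable $|dv|=g_u(r)\,dr$ gives \eqref{eq:ek}. The symmetry of $W_\mu$ follows from the substitution $u\mapsto-u$.
\qed

\subsection{Proofs of Theorems \ref{theo:W}, \ref{theo:kfacets} and \ref{theo:facets}}
\paragraph{Proof of Theorem \ref{theo:W}:}
By Proposition \ref{prop:section}, we have $\det\Cov(\mu_{u,v})=e^{O(n\delta(v))}$ uniformly in $u$. Hence Lemma \ref{lem:simplex} in the appendix gives
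\[
\Delta(\mu_{u,v})=\sqrt{n!}\,\det\Cov(\mu_{u,v})\,e^{O(n\delta(v))}.
\]
Comparing the definition of $W_\mu$ with \eqref{eq:dupin}, we get $W_\mu(v)=\sqrt{n!}\,S(Z_v)e^{O(n\delta(v))}$. We conclude by \eqref{eq:area} and \eqref{eq:stirling}.
\qed

\paragraph{Proof of Theorem \ref{theo:kfacets}:}
Rotating a hyperplane around an $(n-2)$-dimensional face of $P_N$ produces a $k$-facet for each $k$. So
\begin{equation}\label{eq:trivial}
1\le e_k(\mu,N)\le2\binom Nn.
\end{equation}
This settles the case of bounded $n$, and we assume from now on that $n$ is large.

Restrict $\mu$ to a large ball, normalize it, and convolve it with a Gaussian measure of small variance. This approximates $\mu$ in total variation, and $e_k(\cdot,N)$ is continuous for that distance. By affine invariance, we may therefore suppose that $\mu$ satisfies ({\bf A}). The Gaussian measure can be approximated in the same way. It is thus enough to compare $e_k(\mu,N)$ and $e_k(\mu',N)$ for two measures $\mu,\mu'$ satisfying ({\bf A}).

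We first discard the very small caps, by a sampling argument in the style of Clarkson and Shor \cite{CS89}. Let $M=N^4$. By McMullen's Upper Bound Theorem \cite{M70}, a polytope in $\bbR^n$ with at most $M$ vertices has at most $2\binom M{\lfloor n/2\rfloor}$ facets. Equation \eqref{eq:ek} for $M$ points and $k=0$ then gives
\[
\int_0^{1/M}W_\mu(v)\,dv\le2e\,\binom M{\lfloor n/2\rfloor}\Big/\binom Mn\le2e\Big(\frac{2n}M\Big)^{n/2}.
\]
The binomial probability in \eqref{eq:ek} is at most $1$ and $W_\mu$ is symmetric. Hence the values $v\notin[1/M,1-1/M]$ contribute to $e_k(\mu,N)$ at most
\[
4eN^n(2n/N^4)^{n/2}\le4e(2/n)^{n/2}\le1/2.
\]
By \eqref{eq:trivial}, the interval $[1/M,1-1/M]$ contributes at least half of $e_k(\mu,N)$. The same is true for $\mu'$. On this interval, Theorem \ref{theo:W} and symmetry give
\[
\Big|\log\frac{W_\mu(v)}{W_{\mu'}(v)}\Big|\le Cn\Big(\frac{\log N}n\Big)^\kappa,
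\]
because $1/M\ge e^{-4n}$ and $\log(nM)\le5\log N$. The theorem follows by integration.
\qed

\paragraph{Proof of Theorem \ref{theo:facets}:}
For the Gaussian measure, Proposition \ref{prop:BP}, Lemma \ref{lem:simplex} and \eqref{eq:stirling} give
\[
e_0(\gamma,N)=n^{O(1)}\binom Nn\int_\bbR e^{-nr^2/2}\Phi(r)^{N-n}\,dr.
\]
Let $m_*$ be the maximum of the integrand, attained at $r_*\ge0$. The logarithm of the integrand has second derivative at most $-n$, so the integral is at most $m_*\sqrt{2\pi/n}$. Comparison with the value at $\sqrt{2\log N}$ shows that $r_*\le C\sqrt n$. Since $\Phi$ is increasing, the integral over $[r_*,r_*+n^{-2}]$ is at least $cn^{-2}m_*$. With Stirling's formula for $\binom Nn$, we obtain
\begin{equation}\label{eq:gauss}
e_0(\gamma,N)=n^{O(1)}\psi(N/n)^n.
\end{equation}
Now \eqref{eq:main} follows from Theorem \ref{theo:kfacets}.

Substituting $1-\Phi(r)=x/\alpha$, we can write
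\[
\psi(\alpha)=\sqrt{2\pi}\Big(\frac\alpha{\alpha-1}\Big)^{\alpha-1}\max_{0<x<\alpha}\ \alpha\,I(x/\alpha)\,(1-x/\alpha)^{\alpha-1}.
\]
Since $I(v)\sim v\sqrt{2\log(1/v)}$ as $v\to0$, the function under the maximum, divided by $\sqrt{2\log\alpha}$, converges locally uniformly to $xe^{-x}$. It is log-concave in $x$, so its maximum converges to $1/e$. Hence $\psi(\alpha)\sim\sqrt{4\pi\log\alpha}$. As $\psi$ is continuous and positive, the ratio $\psi(\alpha)/\sqrt{\log\alpha}$ is bounded above and below on $[2,\infty)$. Together with \eqref{eq:main}, this proves \eqref{eq:order}.
\qed

\subsection{Proof of Proposition \ref{prop:ball}}
For the unit ball and $0\le r<1$, the marginal density is $g_u(r)=c_n(1-r^2)^{(n-1)/2}$ with $c_n=n^{O(1)}$, and the cap at distance $r$ has mass $v=n^{O(1)}(1-r^2)^{(n+1)/2}$. Thus $1-r^2\to e^{-2\tau}$ uniformly for $v\in[n/N,(n+1)/N]$. Log-concavity gives
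\[
\frac{g_u(r)}v\ge-\frac{g_u'(r)}{g_u(r)}=\frac{(n-1)r}{1-r^2}.
\]
The covariance matrix of the section is $(1-r^2)/(n+1)$ times the identity. By Lemma \ref{lem:simplex} and \eqref{eq:stirling}, for such $v$,
\[
W_\mu(v)\ge e^{o(n)}\,v^{n-1}\big(2\pi n(e^{2\tau}-1)\big)^{n/2}.
\]
Furthermore,
\[
\binom Nn\int_{n/N}^{(n+1)/N}v^{n-1}(1-v)^{N-n}\,dv=e^{o(n)}.
\]
So \eqref{eq:ek} yields $e_0(\mu,N)\ge e^{o(n)}(2\pi n(e^{2\tau}-1))^{n/2}$. On the other hand, \eqref{eq:gauss} gives $e_0(\gamma,N)=e^{o(n)}(4\pi\tau n)^{n/2}$.
\qed

\appendix
\section{Auxiliary results}
\subsection{One-dimensional marginals}\label{sec:oned}
Let $Y$ be a real log-concave variable with mean $0$, variance $1$, density $g$ and median $m$. The following facts are standard (see \cite{BGVV14}): the tail function $\bbP[Y>y]$ is log-concave, and
\[
g\le1,\qquad g(m)\ge c,\qquad\bbP[Y\ge0]\ge1/e,\qquad\bbP[|Y|>y]\le Ce^{-cy}.
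\]
We use two consequences, for $r\ge m$. The hazard rate is non-decreasing, so
\[
g(r)\ge c\,\bbP[Y>r].
\]
Moreover, since $\bbE Y=0$ and $g\le1$,
\[
\bbE[Y\mid Y>r]\ge\bbE[Y\mid Y>m]=\bbE|Y-m|\ge1/4.
\]

\subsection{Guan's bound}\label{sec:guan}
Let $X$ be isotropic and log-concave in $\bbR^k$, with compact support, and let
\[
A_s=\Cov(X\mid\sqrt s\,X+G).
\]
Guan \cite{G24} proved that $\bbE\tr(A_s^2)\le Ck$ for all $s>0$; see also \cite{KL25a}. Put $J(s)=\Ent(\sqrt s\,X+G)-\Ent(G)$. The identities
\[
J'(s)=\tfrac12\,\bbE\tr(A_s),\qquad\frac d{ds}\bbE\tr(A_s)=-\bbE\tr(A_s^2)
\]
are classical \cite{GSV05,KL25a}. Since $A_0$ is the identity, two integrations give Theorem \ref{theo:known}~(iii).

The general case follows by truncation and renormalization to isotropic position. Indeed, $ks/2-J(s)$ is the relative entropy of the law of $\sqrt s\,X+G$ with respect to $\gamma$, and relative entropy is lower semicontinuous.

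\subsection{Volume of a random simplex}
\begin{lemma}\label{lem:simplex}
For any log-concave measure $\nu$ on $\bbR^{n-1}$, $n\ge2$,
\[
n^{-C}\sqrt{n!\,\det\Cov(\nu)}\le\Delta(\nu)\le\sqrt{n!\,\det\Cov(\nu)}.
\]
\end{lemma}

\paragraph{Proof:}
We may assume that $\nu$ is isotropic. Let $Y_1,\ldots,Y_n$ be independent with distribution $\nu$, and let $D$ be the determinant of the matrix with rows $(1,Y_i)$. Then $\Delta(\nu)=\bbE|D|$ and $\bbE D^2=n!$, which gives the upper bound.

For the lower bound, write $|D|$ as the product, over $1\le j\le n-1$, of the distance from $Y_{j+1}$ to the affine hull of $Y_1,\ldots,Y_j$. Given these $j$ points, the squared distance has the form $R=|Z-z|^2$, where $z$ is fixed and $Z$ is isotropic and log-concave in dimension $k=n-j$. We have $\bbE R=k+|z|^2$, and Theorem \ref{theo:known}~(ii) gives $\Var(R)\le C\,\bbE R$. By H\"older's inequality,
\[
\bbE\sqrt R\ge\frac{(\bbE R)^{3/2}}{(\bbE R^2)^{1/2}}\ge\sqrt k\,(1+C/k)^{-1/2}.
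\]
Successive conditioning yields $\bbE|D|\ge\prod_{k=1}^{n-1}\sqrt k\,(1+C/k)^{-1/2}\ge n^{-C}\sqrt{n!}$.
\qed

\begin{thebibliography}{99}

\bibitem{BP01} I. B\'ar\'any and A. P\'or. On 0-1 polytopes with many facets. {\it Adv. Math.}, 161, 2001.

\bibitem{BLM15} M. Bayati, M. Lelarge and A. Montanari. Universality in polytope phase transitions and message passing algorithms. {\it Ann. Appl. Probab.}, 25, 2015.

\bibitem{BO} G. Bonnet and E. O'Reilly. Facets of spherical random polytopes. {\it Math. Nachr.}, 295, 2022.

\bibitem{BLR} K. J. B\"or\"oczky, G. Lugosi and M. Reitzner. Facets of high-dimensional Gaussian polytopes. {\it J. Geom. Anal.}, 34, 2024.

\bibitem{BC24} S. Brazitikos and G. Chasapis. Sharp estimates for the Cram\'er transform of log-concave measures and geometric applications. Preprint, 2024.

\bibitem{BGVV14} S. Brazitikos, A. Giannopoulos, P. Valettas and B.-H. Vritsiou. {\it Geometry of Isotropic Convex Bodies}. American Mathematical Society, 2014.

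\bibitem{BP26} S. Brazitikos and M. Pafis. Many facets in random polytopes from product and log-concave measures. arXiv:2608.26692, 2026.

\bibitem{CS89} K. L. Clarkson and P. W. Shor. Applications of random sampling in computational geometry, II. {\it Discrete Comput. Geom.}, 4, 1989.

\bibitem{DT09a} D. L. Donoho and J. Tanner. Counting faces of randomly projected polytopes when the projection radically lowers dimension. {\it J. Amer. Math. Soc.}, 22, 2009.

\bibitem{DT09b} D. L. Donoho and J. Tanner. Observed universality of phase transitions in high-dimensional geometry, with implications for modern data analysis and signal processing. {\it Philos. Trans. R. Soc. A}, 367, 2009.

\bibitem{E13} R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. {\it Geom. Funct. Anal.}, 23, 2013.

\bibitem{EK08} R. Eldan and B. Klartag. Pointwise estimates for marginals of convex bodies. {\it J. Funct. Anal.}, 254, 2008.

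\bibitem{FMW16} M. Fradelizi, M. Madiman and L. Wang. Optimal concentration of information content for log-concave densities. In {\it High Dimensional Probability VII}. Birkh\"auser, 2016.

\bibitem{G24} Q. Guan. A note on Bourgain's slicing problem. arXiv:2412.09075, 2024.

\bibitem{GSV05} D. Guo, S. Shamai and S. Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. {\it IEEE Trans. Inform. Theory}, 51, 2005.

\bibitem{KL25a} B. Klartag and J. Lehec. Affirmative resolution of Bourgain's slicing problem using Guan's bound. {\it Geom. Funct. Anal.}, 35, 2025.

\bibitem{KL25b} B. Klartag and J. Lehec. Thin-shell bounds via parallel coupling. arXiv:2507.15495, 2025.

\bibitem{KM12} B. Klartag and E. Milman. Centroid bodies and the logarithmic Laplace transform: a unified approach. {\it J. Funct. Anal.}, 262, 2012.

\bibitem{KM98} G. Koshevoy and K. Mosler. Lift zonoids, random convex hulls and the variability of random vectors. {\it Bernoulli}, 4, 1998.

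\bibitem{LR} B. Leroux and L. Rademacher. Estranged facets and $k$-facets of Gaussian random point sets. Preprint, 2023.

\bibitem{M70} P. McMullen. The maximum numbers of faces of a convex polytope. {\it Mathematika}, 17, 1970.

\bibitem{OT18} S. Oymak and J. A. Tropp. Universality laws for randomized dimension reduction, with applications. {\it Inf. Inference}, 7, 2018.

\bibitem{P06} G. Paouris. Concentration of mass on convex bodies. {\it Geom. Funct. Anal.}, 16, 2006.

\bibitem{RS63} A. R\'enyi and R. Sulanke. \"Uber die konvexe H\"ulle von $n$ zuf\"allig gew\"ahlten Punkten. {\it Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 2, 1963.

\bibitem{SW08} R. Schneider and W. Weil. {\it Stochastic and Integral Geometry}. Springer, 2008.

\bibitem{VS92} A. M. Vershik and P. V. Sporyshev. Asymptotic behavior of the number of faces of random polyhedra and the neighborliness problem. {\it Selecta Math. Soviet.}, 11, 1992.

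\end{thebibliography}

\end{document}
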